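\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper, centering]{geometry}

\def\K{{\mathbb K}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\LL{\mathcal{L}}
\def\KA{\mathrm{K}(A)}
\def\Pic{\mathrm{Pic}^0}
\def\amp{\mathrm{amp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Syzygies of all weights]{Syzygies of all weights on abelian varieties and on their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lazarsfeld's conjecture to all the nonlinear rows of the Betti table of a general polarized abelian variety: in any dimension, $K_{p,q}(A,L^m)=0$ if $m^{q-1}>p+q$. For products of elliptic curves this bound is exact, and we locate all the nonzero entries of these rows. We also treat primitive polarizations and Kummer varieties, and give a metric criterion that applies to any complex abelian variety. Finally, we prove the bound $m\geq p+3$ for the property $(N_p)$ on very general hyperelliptic varieties with cyclic holonomy and abelian Albanese fibres.
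\end{abstract}

\maketitle
\setlength{\parskip}{.06 in}

\section{Introduction}

Let $L$ be an ample line bundle on a $g$-dimensional abelian variety $A$ over an algebraically closed field $\K$. The Koszul group $K_{p,q}(A,L^m)$ is the space of minimal $p$-th syzygies of degree $p+q$ of the section ring of $L^m$, and $q$ is called their weight (see \S\ref{koszul}). Lazarsfeld's conjecture, proved by Pareschi \cite{pa} in characteristic zero and by Caucci \cite{ca1} in general, states that $K_{p,q}(A,L^m)=0$ for all $q\geq 2$ if
\begin{equation}\label{laz}
m>p+2 .
\end{equation}
This bound is optimal and independent of $g$. However, it describes only about $m$ steps of a resolution whose length is about $m^g$.

For the rest of the resolution there are two results. In characteristic zero, Pareschi's argument gives the vanishing when $(q-1)(m-1)>p+1$. This range is independent of $g$, but only linear in $m$. Park \cite{park}, proving a conjecture of Ein and Lazarsfeld \cite{el}, obtained the correct order of growth $p\leq Cm^{q-1}$ for $m\gg0$, with a constant $C$ that depends on the variety. We prove a bound that has both features and is equal to \eqref{laz} for $q=2$.

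\begin{theorem}\label{main}
Let $m\geq 2$, and let $(A,L)$ be a general polarized abelian variety, of any dimension and type. If $q\geq 2$ and
\[
m^{q-1}>p+q,
\]
then $K_{p,q}(A,L^m)=0$.
\end{theorem}

Here $(A,L)$ may be the general member of any irreducible family containing a polarized product of elliptic curves. This covers all types over $\C$. In every characteristic, it covers general principally polarized abelian varieties and general Jacobians. For $m\geq3$ and $p\geq1$, the theorem shows that the $p$-th syzygies have degree at most $p+1+\log_m(3p)$, whatever the dimension is.

The inequality in Theorem \ref{main} comes from an exact computation.

\begin{theorem}\label{exact}
Let $0=A_0\subset A_1\subset\dots\subset A_g=A$ be abelian subvarieties with $\dim A_j=j$, and put $\chi_j=h^0(A_j,L)$. Assume that $1<\chi_1/\chi_0\leq\dots\leq\chi_g/\chi_{g-1}$. Then, for $2\leq q\leq g+1$,
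\[
K_{p,q}(A,L)\neq0\quad\Longleftrightarrow\quad \chi_{q-1}\leq p+q\leq\chi_g .
\]
\end{theorem}

\noindent For a product of elliptic curves of degrees $2\leq d_1\leq\dots\leq d_g$, this range is $d_1\cdots d_{q-1}\leq p+q\leq d_1\cdots d_g$. The same method applies to primitive polarizations.

\begin{theorem}\label{primitive}
Let $a\geq 2$ be an integer, and let $(A,L)$ be a general complex abelian variety of type $(1,\dots,1,d)$, with $d\geq1+a+\dots+a^g$. Then $K_{p,q}(A,L)=0$ if $q\geq2$ and $p+q<1+a+\dots+a^{q-1}$.
\end{theorem}

\noindent The case $q=2$ is the main theorem of Ito \cite{ito}. With $a=2$, we get $K_{p,q}(A,L)=0$ for $p+q<2^q-1$ in the whole range $d\geq2^{g+1}-1$ where $L$ is projectively normal.

Our proofs do not identify the general varieties in question. Over $\C$ we give an explicit criterion, by a different argument. Write $A=W/\Lambda$, let $h$ be the Hermitian form of $L$, and set
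\[
\sigma(A,L)=\frac{\pi}{4}\min_{0\neq\lambda\in\Lambda}h(\lambda,\lambda).
\]

\begin{theorem}\label{metric}
Let $(A,L)$ be any complex polarized abelian variety. If $q\geq2$ and $\big(\sigma(A,L)/g\big)^{q-1}>p+q$, then $K_{p,q}(A,L)=0$.
\end{theorem}

\noindent For $q=2$ this is due to Lazarsfeld, Pareschi and Popa \cite{lpp}. By \cite{bs}, one has $\sigma>g/11$ on a nonempty Euclidean open set of principally polarized abelian varieties. On this set $K_{p,q}(A,L^m)=0$ for all $m$ and all $p+q\leq(m/11)^{q-1}$.

We turn to quotients. Caucci \cite{ca2} studied \eqref{laz} for the Kummer variety $\KA=A/\pm1$, following work of Sasaki, Khaled and Tirabassi. In higher weight we find that the range is asymptotically one half of the range $(2m)^{q-1}$ given by Theorem \ref{main} for the pullback to $A$.

\begin{theorem}\label{kummer}
Assume $\mathrm{char}(\K)\neq2$ and $m,q\geq2$. Let $G$ be an ample line bundle on $\KA$, with pullback $L^2$. If $(A,L)$ is general, or is a polarized product of elliptic curves, then
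\[
K_{p,q}(\KA,G^m)=0\quad\text{for}\quad p+q\leq(m-1)(2m)^{q-2}+1 .
\]
For a principally polarized product and $q\leq g+1$ odd, this group is nonzero when $p+q=m(2m)^{q-2}+2^{q-2}$.
\end{theorem}

\noindent For $q=2$ this is weaker than the statement of \cite{ca2}, on which see Remark \ref{gap}.

A \emph{hyperelliptic variety} is a free quotient of an abelian variety by a finite group, and its \emph{holonomy} is the group of linear parts. Chintapalli and Iyer \cite{ci} claimed \eqref{laz} for these varieties. Caucci \cite{ca3} found a gap in their proof, posed the statement as an open problem, and proved $(N_p)$ for $m\geq\max\{2\dim X+1,2p+2\}$. We obtain the expected bound for the following class, which has members in every dimension $\geq 2$.

\begin{theorem}\label{hyper}
Let $H$ be an ample line bundle on a complex hyperelliptic variety $X$ with cyclic holonomy. Assume that the Albanese fibres of $X$ are abelian varieties, as always happens if the holonomy has prime order. Then $(X,H)$ belongs to a holomorphic family $(X_s,H_s)$ over a punctured disc such that, for all but countably many $s$, the line bundle $H_s^m$ satisfies $(N_p)$ whenever $m\geq p+3$.
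\end{theorem}

We have not been able to remove the generality assumptions. In particular, we expect Theorem \ref{main} to hold for every abelian variety, but we do not prove it.

The algebraic proofs filter the kernel bundle on a special variety. The idea of a filtration whose pieces are negative in one direction and positive in the later ones is Park's \cite{park}, who used it on products of projective spaces. Here it is carried out along flags of abelian subvarieties, where it loses nothing. Ito \cite{ito} used such flags to bound basepoint-freeness thresholds, and we borrow his examples. The nonvanishing is obtained by restriction to a subvariety, as in \cite{el}. Theorem \ref{metric} uses the multiplier ideal set-up of \cite{lpp} and the embedded ball of \cite{la}. The new point there is a weight that is only partially positive.

\section{Koszul cohomology and kernel bundles}\label{koszul}

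Let $L$ be an ample and globally generated line bundle on a projective variety $X$. Put $V=H^0(X,L)$ and
\[
K_{p,q}(X,L)=\mathrm{Tor}^{\mathrm{Sym}V}_p\Big(\bigoplus_{t\geq0}H^0(X,L^t),\K\Big)_{p+q}.
\]
The property $(N_p)$ means that $K_{p',q}(X,L)=0$ for all $p'\leq p$ and $q\geq2$. Let $M_L$ be the kernel of $V\otimes\OO_X\to L$. If $H^i(X,L^t)=0$ for $i,t>0$, the sequences
\begin{equation}\label{wedge}
0\to\wedge^{k+1}M_L\to\wedge^{k+1}V\otimes\OO_X\to\wedge^kM_L\otimes L\to0
\end{equation}
give, for $q\geq2$ and in any characteristic,
\begin{equation}\label{kpq}
K_{p,q}(X,L)\simeq H^1(\wedge^{p+1}M_L\otimes L^{q-1})\simeq H^{q-1}(\wedge^{p+q-1}M_L\otimes L)
\end{equation}
(see \cite[\S2.1]{park}). In particular only finitely many of these groups can be nonzero, and their vanishing is an open condition in flat families satisfying these hypotheses.

A filtration of a vector bundle with locally free quotients $N_j$ induces a filtration of its $k$-th exterior power with quotients $\bigotimes_j\wedge^{k_j}N_j$, where $\sum k_j=k$. We also need a variant.

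\begin{lemma}\label{modif}
Let $Q'\subset Q$ be vector bundles that agree outside an effective Cartier divisor $D$. Suppose that near $D$ there is a subbundle $S\subset Q$ such that $Q'\cap S=S(-D)$ and $Q'\to Q/S$ is surjective. Then $\wedge^cQ/\wedge^cQ'$ has a filtration with quotients
\[
\wedge^bS\otimes\wedge^{c-b}(Q/S)\otimes\OO_D(-lD),\qquad 0\leq l<b\leq c .
\]
\end{lemma}
\begin{proof}
Filter $\wedge^cQ$ using $S$, and $\wedge^cQ'$ using $S(-D)$. On the graded pieces the inclusion is $\OO(-bD)\subset\OO$, tensored with $\wedge^bS\otimes\wedge^{c-b}(Q/S)$.
\end{proof}

\section{Flags of abelian subvarieties}\label{flags}

For a coherent sheaf $F$ on an abelian variety $A$, let $\amp(F)$ be the largest $i$ such that $H^i(A,F\otimes P)\neq0$ for some $P\in\Pic A$, with $\amp(0)=-\infty$. Thus $\amp(F)\leq0$ means that $F$ is $IT(0)$.

\begin{lemma}\label{isog}
If $f\colon B\to A$ is an isogeny and $F$ is locally free, then $\amp(F)\leq\amp(f^*F)$.
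\end{lemma}
\begin{proof}
Let $i=\amp(F)$ and $H^i(F\otimes P)\neq0$. The bundle $f_*\OO_B$ is homogeneous, hence an iterated extension of elements of $\Pic A$ \cite{mukai}. So, for some $P'\in\Pic A$, there is a surjection $f_*\OO_B\otimes P'\to P$ whose kernel $R$ is again such an extension. As $H^{i+1}(F\otimes R)=0$, the group $H^i(B,f^*(F\otimes P'))$ surjects onto $H^i(F\otimes P)$.
\end{proof}

On an elliptic curve, indecomposable bundles are semistable, and semistability is preserved by exterior powers and by pullback under isogenies. This holds in every characteristic, because a bundle is semistable if and only if its pullback by some isogeny is an iterated extension of line bundles of equal degree \cite{oda,mukai}.

\begin{lemma}\label{ell}
A semistable bundle $F$ of slope $s>1$ on an elliptic curve is globally generated. The kernel $M_F$ of its evaluation map is semistable of slope $-s/(s-1)$.
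\end{lemma}
\begin{proof}
We have $H^1(F(-x))=0$ for every point $x$, and $h^0(F)=\deg F$. This gives the generation and the slope. We may assume that $F$ is indecomposable. The object $M_F[1]$ is the image of $F$ under the spherical twist by $\OO$, which is an equivalence of the derived category \cite{st}. So $M_F$ is indecomposable too.
\end{proof}

\begin{proposition}\label{key}
Let $0=A_0\subset\dots\subset A_g=A$ be abelian subvarieties with $\dim A_j=j$. Let $L$ be ample, and assume that $s_j:=h^0(A_j,L)/h^0(A_{j-1},L)>1$ for all $j$. Then $L$ is globally generated. If $\amp(\wedge^kM_L\otimes L)\geq i\geq1$, there are indices $j_1<\dots<j_i$ and integers $1=n_0<n_1<\dots<n_i\leq k+1$ such that
\[
n_l\geq s_{j_l}\,n_{l-1}\qquad(1\leq l\leq i).
\]
In particular $k+1\geq s_{j_1}\cdots s_{j_i}$.
\end{proposition}
\begin{proof}
Let $E_j\subset A_j$ be the elliptic curve complementary to $A_{j-1}$ with respect to $L$. Put $L_j=L|_{E_j}$ and $V_j=H^0(A_j,L)$. The addition map $A_{j-1}\times E_j\to A_j$ is an isogeny that pulls $L$ back to $L|_{A_{j-1}}\boxtimes L_j$. Pulling back sections gives a map on $E_j$,
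\begin{equation}\label{step}
V_j\otimes\OO_{E_j}\to V_{j-1}\otimes L_j .
\end{equation}
Let $F_j$ be the direct image of $L|_{A_j}$ on $A_j/A_{j-1}$. It has rank $\dim V_{j-1}$ and degree $\dim V_j$, hence slope $s_j$. By flat base change, its pullback to $E_j$ is $V_{j-1}\otimes L_j$. So $F_j$ is semistable, and \eqref{step} is the pullback of its evaluation map. By Lemma \ref{ell}, the map \eqref{step} is surjective and its kernel $N_j$ is semistable of slope $-\deg L_j/(s_j-1)$.

Now let $f\colon E_1\times\dots\times E_g\to A$ be the addition map, so that $f^*L=L_1\boxtimes\dots\boxtimes L_g$. We omit pullbacks from the factors. The pullback of the evaluation map of $L$ is the composition of the surjections
\[
V_g\otimes\OO\to V_{g-1}\otimes L_g\to V_{g-2}\otimes L_{g-1}\otimes L_g\to\dots\to L_1\otimes\dots\otimes L_g .
\]
Hence $L$ is globally generated, and $f^*M_L$ has a filtration with quotients $N_j\otimes L_{j+1}\otimes\dots\otimes L_g$. It follows that $f^*(\wedge^kM_L\otimes L)$ has a filtration with quotients
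\begin{equation}\label{piece}
\mathop{\boxtimes}_{j=1}^g\big(\wedge^{k_j}N_j\otimes L_j^{\,t_{j-1}}\big),\qquad t_j:=1+k_1+\dots+k_j,\quad t_g=k+1 .
\end{equation}
The $j$-th factor, if nonzero, is semistable of slope
\[
\Big(t_{j-1}-\frac{k_j}{s_j-1}\Big)\deg L_j=\frac{s_jt_{j-1}-t_j}{s_j-1}\,\deg L_j .
\]
So it is $IT(0)$ unless $t_j\geq s_jt_{j-1}$.

By Lemma \ref{isog}, one of the bundles \eqref{piece} has $\amp\geq i$. By the K\"unneth formula, $t_j\geq s_jt_{j-1}$ then holds for at least $i$ indices $j_1<\dots<j_i$. Since the $t_j$ are nondecreasing, we can take $n_l=t_{j_l}$.
\end{proof}

The next lemma gives the nonvanishing.

\begin{lemma}\label{nonvan}
Let $V\subset H^0(A,L)$ be a subspace generating $L$, and let $M$ be the kernel of $V\otimes\OO_A\to L$. Let $B\subset A$ be an abelian subvariety of dimension $i$, and let $r$ be the rank of $V\to H^0(B,L)$. If $r\leq k+1\leq\dim V$, then the map
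\[
\wedge^{k+1}V\otimes H^i(A,\OO_A)\to H^i(A,\wedge^kM\otimes L)
\]
defined as in \eqref{wedge} is nonzero.
\end{lemma}
\begin{proof}
Write $V=V'\oplus V''$, where $V''$ consists of the sections vanishing on $B$. Then $M|_B=M'\oplus(V''\otimes\OO_B)$, where $M'$ has rank $r-1$ and determinant $L^{-1}|_B$. We obtain surjections
\[
\wedge^{k+1}V\otimes\OO_B\to(\wedge^kM\otimes L)|_B\to\wedge^{k+1-r}V''\otimes\OO_B .
\]
Their composition is a nonzero map of trivial bundles, so it is given by a nonzero linear map $u$. The map in the statement, followed by restriction and projection, is the tensor product of $u$ with $H^i(A,\OO_A)\to H^i(B,\OO_B)$. The latter is surjective: the morphism $\widehat A\to\widehat B$ is smooth, with kernel $\widehat{A/B}$, and $H^i(B,\OO_B)=\wedge^iH^1(B,\OO_B)\neq 0$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{exact} and \ref{primitive}}

Throughout we use \eqref{kpq}, with $i=q-1$ and $k+1=p+q$.

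\begin{proof}[Proof of Theorem \ref{exact}]
Suppose that $K_{p,q}(A,L)\neq0$. Proposition \ref{key} gives $p+q\geq s_1\cdots s_{q-1}=\chi_{q-1}$. Moreover $p+q\leq\chi_g$, since $M_L$ has rank $\chi_g-1$. The converse is Lemma \ref{nonvan} with $B=A_{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a polarized product of elliptic curves, the partial products form a flag with $s_j\geq m$ for the line bundle $L^m$. So the statement holds there by Proposition \ref{key}. In a family, we may assume after an \'etale base change that the polarization is given by a line bundle. The choice is irrelevant, since two representatives differ by a translation. As $L^m$ is globally generated on every fibre, we conclude by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
We use the examples of \cite[\S5]{ito}, in the following form. Let $1=\chi_0<\chi_1<\dots<\chi_g=d$ be any integers. Fix an elliptic curve $E$ and isogenies $u_j\colon C_j\to E$ of degree $\chi_j-\chi_{j-1}$. On $A=\prod C_j$, put $u=\sum u_j$ and $L=\Theta\otimes u^*\OO_E(o)$, where $\Theta$ is the product principal polarization.

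Then $\phi_L=1+\hat uu$ and $1+u\hat u=d$. So $u$ maps $\ker\phi_L$ isomorphically onto $E[d]$, with inverse $-\hat u$, and $L$ has type $(1,\dots,1,d)$. The same computation gives $h^0(A_j,L)=\chi_j$ for $A_j=C_1\times\dots\times C_j$.

Take $\chi_j=1+a+\dots+a^j$ for $j<g$. Then $s_j>a$ for all $j$, so the integers in Proposition \ref{key} satisfy $n_l\geq an_{l-1}+1$. Hence $K_{p,q}(A,L)\neq0$ forces $p+q\geq1+a+\dots+a^{q-1}$. The moduli space is irreducible, and we conclude by semicontinuity.
\end{proof}

\section{Kummer varieties}

Let $\pi\colon A\to\KA$ be the quotient map and $\LL=\pi^*G^m$. Write $H^0(A,\LL)=V^+\oplus V^-$ for the eigenspaces of the involution. The line bundle $G$ is globally generated \cite[\S2]{ca2}, and $M^+:=\pi^*M_{G^m}$ is the kernel of $V^+\otimes\OO_A\to\LL$. Since $\mathrm{char}(\K)\neq2$, formula \eqref{kpq} identifies $K_{p,q}(\KA,G^m)$ with the invariant part of $H^{q-1}(A,\wedge^{p+q-1}M^+\otimes\LL)$.

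\begin{proposition}\label{kumprop}
Let $A=E_1\times\dots\times E_g$ and $\LL=\boxtimes_j\,\OO(2m_jo)$, with $m_j\geq m\geq2$. If $i\geq1$ and $k\leq(m-1)(2m)^{i-1}$, then $\amp(\wedge^kM^+\otimes\LL)<i$.
\end{proposition}
\begin{proof}
We use induction on $g$, the case $g=0$ being trivial. Write $A=B\times E$ and $\LL=\LL_B\boxtimes\LL_E$, where $\LL_E=\OO(2no)$ and $n\geq m$. Put $D=B\times E[2]$. We have
\[
V^+=(V_B^+\otimes V_E^+)\oplus(V_B^-\otimes V_E^-).
\]
In Weierstrass coordinates, $V_E^+=\langle1,\dots,x^n\rangle$ and $V_E^-=y\langle1,\dots,x^{n-2}\rangle$. These spaces generate $\LL_E$ and $\LL_E(-E[2])$ respectively. In both cases the kernel is a sum of copies of $\OO(-2o)$, pulled back from $\mathbb P^1$. So there is an exact sequence
\[
0\to K\to M^+\to Q\to0,\qquad Q:=\ker\big((V_B^+\otimes\LL_E)\oplus(V_B^-\otimes\LL_E(-D))\to\LL\big),
\]
where $K$ is a sum of copies of $\OO_B\boxtimes\OO(-2o)$.

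The bundle $Q$ contains $Q'=M_{\LL_B}\boxtimes\LL_E(-E[2])$, and Lemma \ref{modif} applies with $S=M_B^+\boxtimes\LL_E$ and $Q/S=V_B^-\otimes\LL_E(-D)$. Therefore $\wedge^kM^+\otimes\LL$ has a filtration with two kinds of quotients.

Those of the first kind are sums of sheaves $\wedge^bM_B^+\otimes\LL_B$, with $b\leq k$, on the components of $D$. They have $\amp<i$ by induction. Those of the second kind are sums of bundles
\[
(\wedge^cM_{\LL_B}\otimes\LL_B)\boxtimes N,\qquad \deg N=2n+(2n-4)c-2(k-c),
\]
where $c\leq k$ and $N$ is a line bundle on $E$. Suppose that such a bundle has $\amp\geq i$. If $\deg N>0$, Proposition \ref{key} on $B$ gives $k+1\geq c+1\geq(2m)^i$. If $\deg N\leq0$, it gives $c+1\geq(2m)^{i-1}$, and then
\[
k\geq(n-1)(c+1)+1>(m-1)(2m)^{i-1}.
\]
Both cases contradict the hypothesis on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
The line bundle $\pi^*G$ is the unique totally symmetric one in its class, so it varies in families together with the polarization. The vanishing thus follows from Proposition \ref{kumprop} and semicontinuity.

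For the last statement, apply Lemma \ref{nonvan} to $V^+$ and $B=E_1\times\dots\times E_{q-1}$. Here $r=\dim V_B^+=\frac12\big((2m)^{q-1}+2^{q-1}\big)$. The resulting classes are invariant, because $-1$ acts trivially on $H^{q-1}(A,\OO_A)$ for odd $q$.
\end{proof}

\begin{remark}\label{gap}
We have not used the main theorem of \cite{ca2}, which states $(N_p)$ for $m>\frac{p+2}{2}$. Its proof goes through \cite[Lemma 5.4]{ca2}, according to which $M^+\langle\frac1{p+1}\LL\rangle$ is $IT(0)$ in that range. This lemma cannot hold as stated. For $g=1$ and $G=\OO_{\mathbb P^1}(1)$, the slope of this $\mathbb Q$-twisted bundle is $\frac{2m}{p+1}-2$, which is negative for $m=p=3$. We know of no counterexample to the theorem itself.
\end{remark}

\section{Proof of Theorem \ref{metric}}

Put $i=q-1$, $k=p+q-1$ and $\sigma=\sigma(A,L)$, so that $\sigma>g(k+1)^{1/i}$. The Seshadri constant of $L$ is at least $\sigma>g$ by \cite{la}, so $L$ is globally generated. By \eqref{kpq} we may assume $i\leq g$, and it suffices to prove that $H^i(A,M_L^{\otimes k}\otimes L)=0$.

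Write $|u|^2=\pi h(u,u)$ for $u\in W$. Then $L$ has a metric whose local weights have Levi form $|\cdot|^2$, and the ball $|u|^2<\sigma$ embeds in $A$. We identify Hermitian forms on $W$ with matrices. For a Hermitian matrix $B$, let $\tau(B)$ be the sum of its $i$ largest eigenvalues. The function $\tau$ is convex, monotone and positively homogeneous.

\subsection{The weight}
Choose $\kappa$ with $1<\kappa<1+\frac1k$, so close to $1+\frac1k$ that $\mu_0:=g(1-1/\kappa)^{-1/i}<\sigma$. The function
\[
x(\mu)=\kappa\,(\mu-g^i\mu^{1-i})
\]
maps $[g,\mu_0]$ increasingly onto $[0,\mu_0]$. Let $\mu(x)$ be its inverse. Define $f$ on $A$ by
\[
f(u)=-\int_{|u|^2}^{\mu_0}\Big(\frac{\mu(x)}{x}-1\Big)dx\quad\text{if }|u|^2\leq\mu_0,
\]
and by $f=0$ outside this ball. The function $f$ is $C^{1,1}$ away from $0$, and $f-g\log|u|^2$ is smooth near $0$.

Let $T$ be the Levi form of $|u|^2+f$. Inside the ball, its eigenvalues are $\mu'(x)$ in the radial direction and $\mu/x$ in the other directions, where $x=|u|^2$. With $\theta=(g/\mu)^i$, the eigenvalues of $T^{-1}$ are therefore
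\[
\kappa(1+(i-1)\theta),\ \ \kappa(1-\theta),\ \dots,\ \kappa(1-\theta).
\]
So $\tau(T^{-1})=i\kappa$ inside the ball, while $\tau(T^{-1})=i$ outside.

On $W$, convolve the plurisubharmonic function $|u|^2+f$ with a radial mollifier $\rho_\eta$, and subtract $|u|^2$. This gives smooth functions $f_\eta$ on $A$ that decrease to $f$. The Levi form $T_\eta$ of $|u|^2+f_\eta$ satisfies $T_\eta\geq T*\rho_\eta$. Matrix inversion is convex and decreasing on positive matrices, so $T_\eta^{-1}\leq T^{-1}*\rho_\eta$. Hence
\begin{equation}\label{trace}
\tau(T_\eta^{-1})\leq i\kappa\quad\text{and}\quad T_\eta\geq(i\kappa)^{-1}\qquad\text{everywhere.}
\end{equation}

\subsection{The curvature}
On $Y=A^{k+1}$, with coordinates $x_0,\dots,x_k$, consider $\LL=L^{\boxtimes(k+1)}$ and the weights
\[
\varphi=\sum_{j=1}^kf(x_j-x_0),\qquad \varphi_\eta=\sum_{j=1}^kf_\eta(x_j-x_0).
\]
Fix a point of $Y$, and put $T_j=T_\eta(x_j-x_0)$ and $B_j=T_j^{-1}$. For a tangent vector $(\xi_0,\dots,\xi_k)$, put $\zeta_j=\xi_j-\xi_0+B_j\xi_0$. Completing the squares, we find that the curvature of $\LL$, with its metric multiplied by $e^{-\varphi_\eta}$, is
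\[
\Theta=\langle Q\xi_0,\xi_0\rangle+\sum_{j=1}^k\langle T_j\zeta_j,\zeta_j\rangle,\qquad Q=(k+1)\,\mathrm{Id}-\sum_{j=1}^kB_j .
\]
By \eqref{trace}, the matrices $B_j$ and $Q$ are uniformly bounded, and the sum of the $i$ smallest eigenvalues of $Q$ is at least $2c:=i(k+1-k\kappa)>0$.

Give $Y$ the flat K\"ahler metric $\omega=|\xi_0|^2+\epsilon\sum|\xi_j-\xi_0|^2$. At our point it agrees with $\omega'=|\xi_0|^2+\epsilon\sum|\zeta_j|^2$ up to a factor $1+O(\sqrt\epsilon)$, uniformly in the point and in $\eta$. The eigenvalues of $\Theta$ with respect to $\omega'$ are those of $Q$ and those of the $T_j/\epsilon$. For small $\epsilon$, the $g$ smallest are those of $Q$. By the min-max principle we can fix $\epsilon$, independently of $\eta$, so that the sum of the $i$ smallest eigenvalues of $\Theta$ with respect to $\omega$ is at least $c$ everywhere.

\subsection{The vanishing}
Let $v$ be a $\bar\partial$-closed $\LL$-valued $(\dim Y,i)$-form with $\|v\|_\varphi<\infty$. On forms of this type, the curvature operator is bounded below by the sum of the $i$ smallest eigenvalues of $\Theta$. So the $L^2$ existence theorem \cite[Ch.~VIII]{de} gives forms $w_\eta$ with
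\[
\bar\partial w_\eta=v,\qquad c\,\|w_\eta\|^2_{\varphi_\eta}\leq\|v\|^2_{\varphi_\eta}\leq\|v\|^2_\varphi .
\]
A weak limit $w$ satisfies $\bar\partial w=v$ and $\|w\|_\varphi<\infty$. Since $\varphi$ is quasi-plurisubharmonic, the $L^2$ Dolbeault complex is a fine resolution of $K_Y\otimes\LL\otimes\mathcal J(\varphi)$, as in the proof of Nadel's theorem. Hence $H^i(Y,\LL\otimes\mathcal J(\varphi))=0$.

In the coordinates $u_j=x_j-x_0$, the function $e^{-\varphi}$ is locally comparable to a product of factors $|u_j|^{-2g}$. So $\mathcal J(\varphi)=\bigotimes_j\mathrm{pr}_{0j}^*\mathcal I_\Delta$. By the K\"unneth formula, $R\mathrm{pr}_{0*}(\LL\otimes\mathcal J(\varphi))=M_L^{\otimes k}\otimes L$. This proves the theorem. \qed

\section{Proof of Theorem \ref{hyper}}

Write $X=W/\Gamma$, where $\Gamma$ acts freely by affine maps, and let $\Lambda\subset\Gamma$ be the subgroup of translations. Let $W_0\subset W$ be the subspace fixed by the holonomy. Taking translation parts along $W_0$ gives a homomorphism $\Gamma\to W_0$, whose kernel is the fundamental group of an Albanese fibre. By hypothesis this kernel consists of translations. This is automatic for holonomy of prime order, since any other element of the kernel would have a fixed point.

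The cyclic holonomy is thus a quotient of the free abelian image of $\Gamma$. So there is a surjection $j\colon\Gamma\to\Z$ whose kernel $\Gamma_0$ lies in $\Lambda$.

\subsection{A degeneration}
We use the rank one case of Mumford's construction \cite{mum}, with a gluing map that need not be a translation.

The class of $H$ is given by a positive Hermitian form $h$ that is invariant under the holonomy. There is a vector $v\in W_0\cap\Lambda_{\mathbb Q}$ with $j(\gamma)=\mathrm{Im}\,h(\gamma z-z,v)$ for all $\gamma$ and $z$. The translations by $tv$, for $t\in\C$, commute with $\Gamma$. They lift to a one-parameter group acting on the pullback of $H$ to $W$, and the commutator of this lift with $\gamma$ is $\exp(\pm2\pi\sqrt{-1}\,tj(\gamma))$. Let $ev$, with $e>0$, generate $\C v\cap\Gamma_0=\mathbb Rv\cap\Lambda$. Since $ev$ is central in $\Gamma$, the number $e$ is an integer.

The group $\C^*=\C v/\Z ev$ acts freely on $T=W/\Gamma_0$, and the quotient is a compact torus $B$. So $T$ is the $\C^*$-bundle of some $P\in\Pic B$. After multiplying the lift by a character, $\C^*$ acts on the pullback of $H$ to $T$. This pullback therefore descends to a line bundle $N$ on $B$. Its Hermitian form is $h|_{v^\perp}$, so $N$ is ample. The sections of weight $n$ on $T$ are those of $N\otimes P^n$.

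Choose a generator $\gamma$ of $\Gamma/\Gamma_0$ such that $\gamma^*$ raises weights by $e$. It multiplies the flat norm of a weight one coordinate on $T$ by a constant $r\neq1$. We have $r<1$, because the Fourier series of a nonzero section of a power of $H$ converges.

Let $\mathcal T\to B\times\C$ be the bundle associated with $T$ whose fibre is Tate's toric surface over the $s$-line. Over $s\neq0$ it is $T$, and over $s=0$ it is an infinite chain of $\mathbb P^1$-bundles on $B$. It carries the line bundle generated by the sheaves $s^{n(n-1)/2}N\otimes P^n$, for $n\in\Z$. The operator $s^{e(e-1)/2}\gamma^*\circ(s^e)^*$ sends the $n$-th of these sheaves to the $(n+e)$-th. So $s^e\gamma$ extends to $\mathcal T$ and to this line bundle, and it shifts the chain by $e$ steps.

As for the Tate curve, the quotient over the disc $r|s|^e<1$ is a proper flat family $(X_s,H_s)$. The fibres over $s\neq0$ are hyperelliptic, and $(X_1,H_1)=(X,H)$. The fibre $X_0$ is a cycle of $e$ bundles $\mathbb P\big((N\otimes P^n)\oplus(N\otimes P^{n+1})\big)$, glued along their two distinguished sections. On each of them $H_0$ is $\OO(1)$.

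\subsection{The special fibre}
Fix $m\geq3$, $k\leq m-2$ and $t\geq1$. Call a bundle on $B$ \emph{good} if it is a direct summand of a sum of bundles $F_1\otimes\dots\otimes F_k\otimes N'$. Here $N'\equiv N^{mt}$, and each $F_l$ is $\OO_B$, a line bundle $N''\equiv N^m$, or the kernel bundle of such an $N''$. By \cite[Theorem D]{jp}, the $\mathbb Q$-twisted bundle $M_{N''}\langle\frac{m}{m-1}N\rangle$ is $GV$. Since $\frac{km}{m-1}<m$, the preservation of vanishing \cite[Propositions 3.4 and 3.5]{ca1} shows that good bundles are $IT(0)$.

Put $\LL=H_0^m$, and let $D$ be the singular locus of $X_0$, a disjoint union of copies of $B$. Let $\rho\colon Y\to B$ run over the components of the normalization, with distinguished sections $D_0$ and $D_\infty$. There is an exact sequence
\begin{equation}\label{norm}
0\to\bigoplus_Y\OO_Y(-D_0-D_\infty)\to\OO_{X_0}\to\OO_D\to0 .
\end{equation}
We have $\rho_*\LL=\bigoplus_{a=0}^mL_a$ with $L_a\equiv N^m$. The summands $L_0$ and $L_m$ are the restrictions of $\LL$ to $D_0$ and $D_\infty$, and the others make up $\rho_*\LL(-D_0-D_\infty)$. Hence \eqref{norm} shows that the powers of $\LL$ have no higher cohomology, that $H^0(X_0,\LL)\to H^0(D,\LL)$ is surjective, and that $\LL$ is globally generated.

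\begin{proposition}\label{special}
One has $H^1(X_0,\wedge^kM_\LL\otimes\LL^t)=0$.
\end{proposition}
\begin{proof}
On each component of $D$ the bundle $\wedge^kM_\LL\otimes\LL^t$ is good. By \eqref{norm}, it remains to treat
\[
F=(\wedge^kM_\LL\otimes\LL^t)|_Y(-D_0-D_\infty).
\]
The image of $H^0(X_0,\LL)$ in $H^0(Y,\LL)$ is $U\oplus\bigoplus_{0<a<m}H^0(L_a)$, where $U\subset H^0(L_0)\oplus H^0(L_m)$ surjects onto both summands. So $M_\LL|_Y$ has a filtration whose quotients are a trivial bundle, the bundles $\rho^*M_{L_a}$ for $0<a<m$, and
\begin{align*}
K&=\ker\Big(\bigoplus_{0<a<m}\rho^*L_a\to\LL(-D_0-D_\infty)\Big),\\
Q&=\ker\big(U\otimes\OO_Y\to\LL|_{D_0}\oplus\LL|_{D_\infty}\big).
\end{align*}
The bundle $K$ is a sum of $m-2$ line bundles $\rho^*N''(-D_0)$ with $N''\equiv N^m$.

Let $M_0$ and $M_\infty$ be the kernels of $U\otimes\OO_B\to L_0$ and $U\otimes\OO_B\to L_m$. Each is the sum of a kernel bundle and a trivial bundle. The subsheaf $Q'=Q\cap(U\otimes\OO_Y(-D_0))$ fits in an exact sequence
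\begin{equation}\label{rankone}
0\to\rho^*M_\infty(-D_0)\to Q'\to\rho^*L_m(-D_0-D_\infty)\to0 .
\end{equation}
Lemma \ref{modif} applies to $Q'\subset Q$ along $D_0$, with $S=\rho^*M_0$ and $Q/S=\rho^*L_0(-D_0)$. The normal bundle of $D_0$ is in $\Pic B$, and $\OO(D_\infty-D_0)$ is pulled back from $\Pic B$. So $F$ has a filtration whose quotients are good bundles on $D_0$ and bundles $\rho^*F'(lD_0)$ with $F'$ good.

It remains to bound $l$. All the locally free pieces above have degree $0$ or $-1$ on the fibres of $\rho$, except the last term of \eqref{rankone}, which has degree $-2$. That term has rank one, so it occurs at most once in each graded piece of an exterior power. Therefore
\[
l\geq mt-2-(k+1)\geq-1 .
\]
Hence $R^1\rho_*\OO(lD_0)=0$, and $\rho_*\OO(lD_0)$ is a sum, possibly empty, of elements of $\Pic B$. So no quotient of the filtration has higher cohomology.
\end{proof}

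By semicontinuity, for $s$ outside a countable set and for all $m\geq3$, the line bundle $H_s^m$ is globally generated, and Proposition \ref{special} holds on $X_s$ for all $k\leq m-2$ and $t\geq1$. By \eqref{kpq}, $H_s^m$ then satisfies $(N_{m-3})$. This proves Theorem \ref{hyper}. \qed

\begin{thebibliography}{LPP}

\bibitem[BS]{bs} P. Buser and P. Sarnak, On the period matrix of a Riemann surface of large genus, Invent. Math. \textbf{117} (1994), 27--56.

\bibitem[Ca1]{ca1} F. Caucci, The basepoint-freeness threshold and syzygies of abelian varieties, Algebra Number Theory \textbf{14} (2020), 947--960.

\bibitem[Ca2]{ca2} F. Caucci, Syzygies of Kummer varieties, arXiv:2303.15392.

\bibitem[Ca3]{ca3} F. Caucci, On Mukai's conjecture for hyperelliptic varieties, arXiv:2509.06629.

\bibitem[CI]{ci} S. Chintapalli and J. N. Iyer, Embedding properties of linear series on hyperelliptic varieties, arXiv:1301.0706.

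\bibitem[De]{de} J.-P. Demailly, {\em Complex analytic and differential geometry}, online book, 2012.

\bibitem[EL]{el} L. Ein and R. Lazarsfeld, Asymptotic syzygies of algebraic varieties, Invent. Math. \textbf{190} (2012), 603--646.

\bibitem[It]{ito} A. Ito, Higher syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$, arXiv:2011.09687.

\bibitem[JP]{jp} Z. Jiang and G. Pareschi, Cohomological rank functions on abelian varieties, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[La]{la} R. Lazarsfeld, Lengths of periods and Seshadri constants of abelian varieties, Math. Res. Lett. \textbf{3} (1996), 439--447.

\bibitem[LPP]{lpp} R. Lazarsfeld, G. Pareschi and M. Popa, Local positivity, multiplier ideals, and syzygies of abelian varieties, Algebra Number Theory \textbf{5} (2011), 185--196.

\bibitem[Muk]{mukai} S. Mukai, Semi-homogeneous vector bundles on an abelian variety, J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

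\bibitem[Mum]{mum} D. Mumford, An analytic construction of degenerating abelian varieties over complete rings, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem[Od]{oda} T. Oda, Vector bundles on an elliptic curve, Nagoya Math. J. \textbf{43} (1971), 41--72.

\bibitem[Pa]{pa} G. Pareschi, Syzygies of abelian varieties, J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\bibitem[Pk]{park} J. Park, Asymptotic vanishing of syzygies of algebraic varieties, arXiv:2110.12419.

\bibitem[ST]{st} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}
\end{document}
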